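\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof that Planar Jump Discontinuities of Hyperbolic Systems Remain Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a strongly hyperbolic first order system with constant coefficients and no lower order term. Let $H$ be a characteristic hyperplane near whose conormal the characteristic variety is a single real analytic sheet $\tau=\tau(\xi)$. Let $f$ be supported in $0\le t\le T$, rapidly decreasing, and smooth up to $H$ from each side. Rauch proved that the forward solution of $Lu=f$ is bounded on $\RR^{1+d}$ when the Hessian of $\tau$ has rank $d-1$ or vanishes identically. We give a short proof that uses only linear algebra, the Fourier transform, and van der Corput's lemma in one variable. It needs no condition on the Hessian, so it also proves Rauch's conjecture that this condition can be dropped.
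\end{abstract}

\section{Introduction}

Given complex $k\times k$ matrices $A_1,\dots,A_d$, set
\[
L\ :=\ \partial_t+\sum_{j=1}^d A_j\,\partial_{x_j}\,,
\qquad
A(\xi)\ :=\ \sum_{j=1}^d \xi_j\,A_j\,,\qquad \xi\in\RR^d .
\]
Write $x=(x_1,x')$ and $e_1=(1,0,\dots,0)$.

\begin{hypothesis}\label{hyp:strong}
{\bf Strong hyperbolicity.} $K:=\sup_{\xi\in\RR^d}\|e^{iA(\xi)}\|$ is finite.
\end{hypothesis}

The solution operator $S(t)$ of $Lw=0$ is the Fourier multiplier $e^{-itA(\xi)}$, and has norm at most $K$ on $L^2(\RR^d)$. Since $e^{-itA(\xi)}$ is bounded for $t\in\RR$, the Jordan form shows that each $A(\xi)$ is diagonalizable with real eigenvalues.

\begin{definition}\label{def:ps}
A function $g(x)$ is {\bf piecewise Schwartz} if it is smooth on $\{x_1\ne0\}$ and all the seminorms $\sup_{x_1\ne0}|x^\alpha\partial^\beta g|$ are finite. Its {\bf jump} is the Schwartz function
\[
[g](x')\ :=\ g(0+,x')-g(0-,x').
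\]
For functions of $(t,x)$ the same terms are used, with weights and derivatives in $(t,x)$.
\end{definition}

\begin{hypothesis}\label{hyp:f}
The source $f:\RR^{1+d}\to\CC^k$ is piecewise Schwartz and vanishes outside a slab $0\le t\le T$.
\end{hypothesis}

The characteristic variety is ${\rm Char}\,L=\{(\tau,\xi)\ne0:\det(\tau I+A(\xi))=0\}$. As in \cite{rauch}, the {\bf smooth variety hypothesis} at one of its points means that, in some conic neighborhood of the point, ${\rm Char}\,L$ coincides with a real analytic graph $\tau=\tau(\xi)$.

\begin{hypothesis}\label{hyp:smooth}
One has $\det A_1=0$, and the smooth variety hypothesis holds at $(0,e_1)$, the conormal of $\{x_1=0\}$.
\end{hypothesis}

Any other characteristic hyperplane is brought to $\{x_1=0\}$ by an affine change of coordinates that fixes $t$. The object of study is the solution of
\begin{equation}\label{eq:ivp}
Lu=f,\qquad u=0\quad\text{for } t\le 0 .
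\end{equation}

By the work of Courant and Lax \cite{CL}, $u$ is smooth up to $\{x_1=0\}$ from each side. Rauch \cite{rauch} studied its size for large times. He showed that the jump of $\partial_{x_1}u$ typically grows linearly in $t$. His main result \cite[Theorem 1.3]{rauch} is that $u$ itself is bounded, provided that
\begin{equation}\label{eq:rank}
{\rm rank}\,\tau_{\xi\xi}(e_1)=d-1\qquad\text{or}\qquad \tau_{\xi\xi}\equiv0 .
\end{equation}
He conjectured \cite[Remark 1.1]{rauch} that \eqref{eq:rank} is unnecessary. The following statement contains both his theorem and his conjecture.

\begin{theorem}\label{thm:main}
Under Hypotheses \ref{hyp:strong}, \ref{hyp:f} and \ref{hyp:smooth}, the solution of \eqref{eq:ivp} belongs to $L^\infty(\RR^{1+d})$.
\end{theorem}

\begin{example}\rm
Take $d=2$ and
\[
A_1=\begin{pmatrix}0&0&0\\0&1&0\\0&0&-1\end{pmatrix},
\qquad
A_2=\begin{pmatrix}0&1&1\\1&1&0\\1&0&1\end{pmatrix}.
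\]
The characteristic polynomial of $A(1,\theta)$ is $z((z-\theta)^2-1)-2\theta^2(z-\theta)$. For small $\theta$ its root near zero is simple and equals $2\theta^3+O(\theta^5)$. The sheet has an inflection point, so \eqref{eq:rank} fails, while Theorem \ref{thm:main} applies.
\end{example}

The rank condition also disappears from the bound for the initial value problem in \cite[Corollary 1.4]{rauch}.

\begin{corollary}\label{cor:ivp}
Let Hypothesis \ref{hyp:strong} hold, and let the smooth variety hypothesis hold at every point of ${\rm Char}\,L$ over $\xi=e_1$. If $g$ is piecewise Schwartz, then the solution of $Lw=0$, $w(0)=g$, belongs to $L^\infty(\RR^{1+d})$.
\end{corollary}

The proof of Theorem \ref{thm:main} has three steps. In Section \ref{sec:kernel}, an explicit bounded function is subtracted from $u$ to put the jump of the source in $\Ker A_1$. In Section \ref{sec:scalar}, the evolution of such a jump is shown to be scalar, up to an error with integrable Fourier transform. In Section \ref{sec:bound}, the scalar integral is bounded by integrating first in the tangential frequencies. The inner integral is small when $|\xi_1|$ is below a threshold and nearly constant above it, which leaves Dirichlet's integral. Section \ref{sec:proofs} assembles the steps.

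\begin{remark}\rm
Several ingredients are borrowed. The function subtracted in Section \ref{sec:kernel} comes from the progressing wave expansion of \cite{CL}; see also \cite[Appendix A]{rauch}. The scalar integral is, up to cutoffs, the one that Rauch isolates in \cite[Section 4]{rauch}, where he too discards terms with integrable Fourier transform. Splitting an oscillatory singular integral where the phase has size one is the method of Stein and Wainger \cite{SW}. Applying van der Corput's lemma along one direction of finite type is standard \cite[Chapter VIII]{stein}.

Rauch also uses tangential oscillation at low frequencies. He applies stationary phase on $S^{d-1}$ for $|\xi_1|\le t^{1/2+\delta}$, which is where \eqref{eq:rank} enters. At higher frequencies he compares with a paraxial approximation, which needs a separate bound. Here the threshold is $|t|^{1/(m-1)}$, where $m$ is the order of the first nonlinear term in the Taylor series of $\tau$ at $e_1$. At that threshold two elementary estimates meet with no gap. As a result the paraxial approximation, the stationary phase inequality, and the division into stationary and nonstationary points are not needed. Sections \ref{sec:kernel} and \ref{sec:scalar} replace the microlocal parametrix and the transmission condition of \cite{rauch}.
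\end{remark}

From now on frequencies are written $\xi=(s,\eta)\in\RR\times\RR^{d-1}$. We put $\widehat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$ and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. Hypotheses \ref{hyp:strong} and \ref{hyp:smooth} are in force, and
\[
\lambda(\theta)\ :=\ -\tau(1,\theta)
\]
denotes the eigenvalue of $A(1,\theta)$ that vanishes at $\theta=0$. It is real valued and real analytic near $0\in\RR^{d-1}$.

\section{Reduction to jumps in $\Ker A_1$}\label{sec:kernel}

\begin{lemma}\label{lem:kernel}
It suffices to prove Theorem \ref{thm:main} for sources with $A_1[f]=0$.
\end{lemma}

\noindent{\bf Proof.}
Since $A_1$ is diagonalizable, there is a matrix $Q$ with $A_1^2Q=A_1$. Set
\[
w(t,x)\ :=\ \max(x_1,0)\,e^{-x_1}\,Q\,[f](t,x').
\]
This function is piecewise Schwartz, hence bounded, and is supported in $0\le t\le T$. It is continuous, so $Lw$ contains no Dirac mass and satisfies Hypothesis \ref{hyp:f}. Among the first derivatives of $w$ only $\partial_{x_1}w$ jumps, so $[Lw]=A_1Q[f]$. Thus $u-w$ solves \eqref{eq:ivp} with the source $f-Lw$, and
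$A_1[f-Lw]=(A_1-A_1^2Q)[f]=0$.
\qed

\section{Scalar approximation of $e^{-itA(\xi)}\,\widehat g$}\label{sec:scalar}

\begin{lemma}\label{lem:eigen}
There are $\eps_0,C>0$ such that for all $\sigma\in\RR$, $|\theta|\le\eps_0$ and $v\in\Ker A_1$,
\[
\big|e^{-i\sigma A(1,\theta)}v-e^{-i\sigma\lambda(\theta)}v\big|\ \le\ C\,|\theta|\,|v| .
\]
\end{lemma}

\noindent{\bf Proof.}
All eigenvalues of $A(1,\theta)$ are real. Hypothesis \ref{hyp:smooth} therefore gives $\delta,\eps_0>0$ such that, for $|\theta|\le\eps_0$, the only eigenvalue in the disk $|z|\le\delta$ is $\lambda(\theta)$, and $|\lambda(\theta)|<\delta$. The spectral projector
\[
P(\theta)\ :=\ \frac1{2\pi i}\oint_{|z|=\delta}\big(zI-A(1,\theta)\big)^{-1}dz
\]
is smooth in $\theta$. Its range is $\Ker(A(1,\theta)-\lambda(\theta)I)$ because $A(1,\theta)$ is diagonalizable. In particular $P(0)v=v$, so $|v-P(\theta)v|\le C|\theta||v|$. The matrix $e^{-i\sigma A(1,\theta)}-e^{-i\sigma\lambda(\theta)}I$ annihilates $P(\theta)v$ and has norm at most $K+1$. The estimate follows.
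\qed

For $0<\eps\le\eps_0$ define the truncated double cone
\[
\Gamma\ :=\ \big\{(s,\eta)\,:\,|s|\ge1,\ |\eta|\le\eps|s|\big\}.
\]

\begin{proposition}\label{prop:scalar}
Let $g$ be piecewise Schwartz with $A_1[g]=0$, and let $a:=-i\,\widehat{[g]}\in\mathcal S(\RR^{d-1})$. Then
\begin{equation}\label{eq:scalar}
e^{-itA(\xi)}\,\widehat g(\xi)\ =\ {\bf 1}_\Gamma(\xi)\,e^{-its\lambda(\eta/s)}\,\frac{a(\eta)}{s}\ +\ r(t,\xi),
\qquad
|r|\le C\langle s\rangle^{-2}\langle\eta\rangle^{-d}.
\end{equation}
The constant depends only on $L$, $\eps$, and bounds for finitely many seminorms of $g$.
\end{proposition}

\noindent{\bf Proof.}
Two integrations by parts on each half line give, for $s\ne0$,
\[
\int e^{-isx_1}g\,dx_1\ =\ \frac{[g]}{is}\ -\ \frac1{s^2}\Big([\partial_{x_1}g]+\int_{x_1\ne0}e^{-isx_1}\,\partial_{x_1}^2g\,dx_1\Big).
\]
The left side and the expression in parentheses are Schwartz functions of $x'$, uniformly in $s$. Taking Fourier transforms in $x'$,
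\[
|\widehat g(s,\eta)|\le C\langle\eta\rangle^{-d},
\qquad
\big|\widehat g(s,\eta)-a(\eta)/s\big|\le C s^{-2}\langle\eta\rangle^{-d}.
\]
The first estimate proves \eqref{eq:scalar} for $|s|<1$. For $|s|\ge1$ the second allows us to replace $\widehat g$ by $a/s$. Since $a$ is rapidly decreasing, it remains to check that
\[
\big|e^{-itA(\xi)}a(\eta)-{\bf 1}_\Gamma(\xi)\,e^{-its\lambda(\eta/s)}a(\eta)\big|\ \le\ C\,|\eta/s|\,|a(\eta)|,
\qquad |s|\ge1 .
\]
Off $\Gamma$ this holds with $C=K/\eps$. On $\Gamma$ it is Lemma \ref{lem:eigen} with $\sigma=ts$ and $\theta=\eta/s$, because $a(\eta)\in\Ker A_1$ and $A(\xi)=sA(1,\eta/s)$ for either sign of $s$.
\qed

\section{Bound for the scalar integral}\label{sec:bound}

We use van der Corput's lemma in its textbook form \cite[Chapter VIII, \S1.2, Proposition 2 and its Corollary]{stein}. {\it Let $m\ge2$, let $\phi$ be real and smooth on $[\alpha,\beta]$ with $|\phi^{(m)}|\ge\Lambda>0$, and let $\psi$ be smooth. Then, with $c_m$ depending only on $m$,}
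\begin{equation}\label{eq:vdc}
\Big|\int_\alpha^\beta e^{i\phi}\,\psi\,dy\Big|\ \le\ c_m\,\Lambda^{-1/m}\Big(|\psi(\beta)|+\int_\alpha^\beta|\psi'|\,dy\Big).
\end{equation}
For $\psi\in\mathcal S(\RR)$ the last factor is at most $\|\psi'\|_{L^1(\RR)}$, whatever the interval.

\begin{proposition}\label{prop:bound}
If $\eps$ is small enough, depending only on $\lambda$, then for every $a\in\mathcal S(\RR^{d-1})$,
\begin{equation}\label{eq:bound}
\Big|\int_{\Gamma\cap\{|s|\le M\}}e^{i(x\cdot\xi-ts\lambda(\eta/s))}\,\frac{a(\eta)}{s}\,d\xi\Big|\ \le\ C
\qquad\text{for all } (t,x)\in\RR^{1+d},\ M\ge1 .
\end{equation}
The constant depends only on $\lambda$, $\eps$, and bounds for finitely many Schwartz seminorms of $a$.
\end{proposition}

\noindent{\bf Proof.}
{\bf I. Choice of $\eps$ and of the threshold $R$.}
Working componentwise, take $a$ scalar. The linear part of $\lambda$ contributes $-t\,\nabla\lambda(0)\cdot\eta$ to the phase, and this is absorbed by translating $x'$. So assume that $\nabla\lambda(0)=0$.

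If now $\lambda$ vanishes identically near $0$, which includes the case $d=1$, take $\eps$ so that $\lambda=0$ for $|\theta|\le\eps$, and set $R:=1$.

Otherwise, by analyticity, the Taylor series of $\lambda$ begins with a nonzero homogeneous polynomial $p$ of degree $m\ge2$. Pick a unit vector $\omega$ with $p(\omega)\ne0$, and write $\partial_\omega=\omega\cdot\nabla$. Then $\partial_\omega^m\lambda(0)=m!\,p(\omega)\ne0$, so for small $\eps$,
\begin{equation}\label{eq:type}
|\lambda(\theta)|\le C|\theta|^m
\quad\text{and}\quad
|\partial_\omega^m\lambda(\theta)|\ge c>0
\qquad\text{for }|\theta|\le\eps .
\end{equation}
Set $R:=\max\big(1,|t|^{1/(m-1)}\big)$.

In both cases the integral in \eqref{eq:bound} equals
\begin{equation}\label{eq:iterated}
\int_{1\le|s|\le M}e^{ix_1s}\,F(s)\,\frac{ds}{s}\,,
\qquad
F(s):=\int_{|\eta|\le\eps|s|}e^{i(x'\cdot\eta-ts\lambda(\eta/s))}\,a(\eta)\,d\eta .
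\end{equation}

\medskip
\noindent{\bf II. Low frequencies, $1\le|s|<R$.}
This range is empty unless $R>1$, and then \eqref{eq:type} holds and $|t|=R^{m-1}$. Since $m\ge2$, the operator $\partial_\omega^m$ annihilates $x'\cdot\eta$. On the ball $|\eta|\le\eps|s|$ we therefore have
\[
\big|\partial_\omega^m\big(x'\cdot\eta-ts\lambda(\eta/s)\big)\big|\ \ge\ c\,|t|\,|s|^{1-m}\ =\ c\,(R/|s|)^{m-1}.
\]
Apply \eqref{eq:vdc} on each chord of the ball parallel to $\omega$, and integrate over $\omega^\perp$. As $(m-1)/m\ge1/2$, this gives
\begin{equation}\label{eq:low}
|F(s)|\ \le\ C\,(|s|/R)^{(m-1)/m}\,\|\partial_\omega a\|_{L^1}\ \le\ C\,(|s|/R)^{1/2}.
\end{equation}

\medskip
\noindent{\bf III. High frequencies, $|s|\ge R$.}
Let $F_\infty:=\int_{\RR^{d-1}}e^{ix'\cdot\eta}a(\eta)\,d\eta$. On the ball $|\eta|\le\eps|s|$, either $\lambda(\eta/s)$ is identically zero or \eqref{eq:type} gives
\[
\big|e^{-its\lambda(\eta/s)}-1\big|\ \le\ C\,|t|\,|s|^{1-m}|\eta|^m\ \le\ C\,(R/|s|)\,|\eta|^m .
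\]
The exterior of the ball contributes at most $(\eps|s|)^{-1}\int|\eta|\,|a|\,d\eta$ to $F_\infty$. Since $R\ge1$, it follows that for both signs of $s$,
\begin{equation}\label{eq:high}
|F(s)-F_\infty|\ \le\ C\,R/|s| .
\end{equation}

\medskip
\noindent{\bf IV. Integration in $s$.}
By \eqref{eq:low} and \eqref{eq:high}, replacing $F(s)$ by $F_\infty{\bf 1}_{|s|\ge R}$ changes the integral \eqref{eq:iterated} by at most
\[
C\int_0^R\Big(\frac sR\Big)^{1/2}\,\frac{ds}s\ +\ C\int_R^\infty\frac Rs\,\frac{ds}s\ =\ 3C .
\]
After the replacement the integral is zero if $M\le R$. Otherwise it equals
\[
F_\infty\int_{R\le|s|\le M}e^{ix_1s}\,\frac{ds}s\ =\ 2i\,F_\infty\int_{x_1R}^{x_1M}\frac{\sin y}{y}\,dy .
\]
This is uniformly bounded, because $|F_\infty|\le\|a\|_{L^1}$ and $y^{-1}\sin y$ has a bounded primitive on $\RR$.
\qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:ivp}}\label{sec:proofs}

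\noindent{\bf Proof of Theorem \ref{thm:main}.}
Fix $\eps\le\eps_0$ as in Proposition \ref{prop:bound}. Let $g$ be piecewise Schwartz with $A_1[g]=0$. The remainder in \eqref{eq:scalar} is bounded in $L^1(\RR^d_\xi)$ uniformly in $t$. Together with \eqref{eq:bound}, this shows that the inverse Fourier transform of ${\bf 1}_{|s|\le M}\,e^{-itA(\xi)}\,\widehat g$ is bounded uniformly in $t$, $x$ and $M$. As $M\to\infty$ it converges to $S(t)g$ in $L^2(\RR^d)$. Hence
\begin{equation}\label{eq:free}
\sup_{t\in\RR}\ \|S(t)g\|_{L^\infty(\RR^d)}\ \le\ C,
\end{equation}
where $C$ depends only on $L$ and on bounds for finitely many seminorms of $g$.

By Lemma \ref{lem:kernel} we may assume that $A_1[f]=0$. Then \eqref{eq:free} holds for all the functions $g=f(\sigma,\cdot)$ with one constant $C$. For $t\ge0$, Duhamel's formula
\[
u(t)\ =\ \int_0^{\min(t,T)}S(t-\sigma)f(\sigma)\,d\sigma
\]
gives $\|u(t)\|_{L^\infty(\RR^d)}\le CT$.
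\qed

\noindent{\bf Proof of Corollary \ref{cor:ivp}.}
Decompose $g$ along the eigenspaces of $A_1$. By linearity we may assume that $g$ takes its values in $\Ker(A_1-\nu I)$ for one eigenvalue $\nu$. Replacing $A_1$ by $A_1-\nu I$ multiplies $e^{-itA(\xi)}$ by $e^{it\nu s}$, so it only translates $w(t)$. The new operator satisfies Hypotheses \ref{hyp:strong} and \ref{hyp:smooth}, and \eqref{eq:free} applies to it and to $g$.
\qed

\end{document}
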